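\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Channel flows beyond the background flow bound]
{Statistical estimates for pressure-driven channel flows
beyond the optimal background flow bound}
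\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study stationary statistical solutions of the three-dimensional
Navier-Stokes equations in a channel driven by a uniform pressure gradient.
The best upper bounds known for the skin friction coefficient $C_f$ come from
the background flow method. We prove that, at high Reynolds numbers, the
optimal bound of that method can be lowered by a factor which depends neither
on the Reynolds number nor on the periods of the channel. In particular
$C_f\leq C_*-\delta_*$, where $C_*$ is the asymptotic constant of the optimal
background flow bound and $\delta_*>0$ is an absolute constant, obtained by
compactness. We also prove that $C_*<0.141$, and we deduce estimates for the
mean rate of energy dissipation and for time averages of weak solutions.
Finally, we show that the optimal background flow bound is sharp if and only if
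the plane Poiseuille flow is energy stable.
\end{abstract}

\maketitle

\section{Introduction}

Few mean properties of turbulent flows can be deduced from the Navier-Stokes
equations without a closure hypothesis. One of them is an upper bound for the
drag on a wall. For a channel of height $h$ driven by a pressure gradient
$P/L_x$, with mean longitudinal velocity $U$, the drag is measured by the skin
friction coefficient $C_f=Ph/(L_xU^2)$, and one seeks to estimate $C_f$ in terms
of the Reynolds number $\Rey=Uh/\nu$.

Bounds of this kind go back to the variational theory of Howard \cite{Ho} and
Busse \cite{Bu}. Using the background flow method \cite{DC}, Constantin and
Doering \cite{CD} proved that $C_f\leq 0.597$ to leading order. Ramos, Rosa and
Temam \cite{RRT} extended the estimate to all stationary statistical solutions
and obtained
\begin{equation}\label{rrt}
  \frac{10.88}{\Rey}\leq C_f\leq 0.484+O\Big(\frac1{\Rey}\Big).
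\end{equation}

Smaller constants come from optimizing the background profile, together with
the balance parameter of Nicodemus, Grossmann and Holthaus \cite{NGH}. The fully
optimized method is equivalent to the Howard-Busse theory \cite{Ke}. Plasting
and Kerswell computed the optimum numerically for plane Couette flow
\cite{PK03} and for pipe flow \cite{PK05}. Their Couette constant, $0.008553$,
is still the best known; see \cite{RG} and the review \cite{FAW}. In the
normalization of $C_f$, both computations point to a value near $0.068$ for the
channel. All these bounds use only the mean momentum balance and the energy
inequality. It has long been understood that the optimal fields do not solve
the equations of motion, but this does not prevent solutions from approaching
the bound as $\Rey\to\infty$. Indeed, Kerswell and Soward \cite{KS} imposed a
further power constraint on Couette flow and found the bound unchanged to
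leading order.

In this paper we show that solutions stay away from the optimal bound. Let
$C_f^{\rm bg}$ be the best upper bound for $C_f$ which the background flow
method gives at a given pressure gradient, over all profiles and all balance
parameters. We prove that there is an absolute constant $\delta_0>0$ such that,
for large Reynolds numbers, for all periods and for every stationary
statistical solution,
\begin{equation}\label{main}
  \frac{12}{\Rey}\leq C_f\leq\frac{C_f^{\rm bg}}{(1+\delta_0)^2}.
\end{equation}
Consequently, if $C_*$ denotes the upper limit of $C_f^{\rm bg}$ for large
pressure gradients, there is an absolute constant $\delta_*>0$ such that
\[
  C_f\leq C_*-\delta_*\qquad\text{for all large }\Rey .
\]
To our knowledge, this is the first estimate for channel flow whose leading
order constant is below that of the optimal background flow bound. The proof
does not rely on any numerical information about the optimal profile.

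The lower bound in \eqref{main} is classical (see \cite{Th,Bu}) and is attained
by the plane Poiseuille flow. The upper bound has two limitations. The gain
$\delta_0$ comes from a compactness argument, and we give no numerical value for
it. Also, we do not prove that $C_f\to0$, as experiments suggest. In order to
have a fully proved number to compare with \eqref{rrt}, we show by hand that
$C_*<0.141$; this is weaker than the numerical value quoted above.

The idea of the proof is the following. A flow which almost attains the bound
consists, near the wall, of the mean flow and of modes for which the spectral
constraint is almost an equality. The horizontal wavenumbers of such modes are
bounded in wall units. Because of the no-slip condition, a mode with the largest
wavenumber must force its second harmonic, which the flow is not allowed to
contain. The difficulty is that the channel becomes infinitely wide in wall
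units. The spectrum may then become continuous, and the velocity may concentrate
on a small part of the wall, so that no moment of order higher than two is under
control. We deal with the first problem by a complex translation, and with the
second by a test function which is homogeneous of degree one.

Interactions of extreme frequencies were used by Elgindi, Hu and \v{S}ver\'ak
\cite{EHS} and by Kishimoto and Yoneda \cite{KY} to classify Euler flows with
finitely many Fourier modes, and our use of complex translations is in the
spirit of the Titchmarsh convolution theorem \cite{Ti}. Non-quadratic auxiliary
functions were proposed as a way of improving bounds in \cite{CGHP}; see also
\cite{FAW}, and \cite{DCG} for their use in the global stability problem.

The paper is organized as follows. Section \ref{sec:frame} sets the notation.
Section \ref{sec:stat} recalls the notion of stationary statistical solution and
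derives the consequences of stationarity that we need. In Section \ref{sec:bg}
we define the optimal background flow bound and estimate it from both sides.
Section \ref{sec:marg} studies the marginal modes of the spectral constraint,
and Section \ref{sec:harm} shows that they cannot sustain a Reynolds stress. The
main estimates are proved in Section \ref{sec:main}. Section \ref{sec:other}
treats the energy dissipation and time averages, and Section \ref{sec:pois}
determines when the background flow bound is sharp.

\section{Mathematical framework}\label{sec:frame}

The velocity $\bu=(u_1,u_2,u_3)$ satisfies the incompressible Navier-Stokes
equations with viscosity $\nu$ and force $(P/L_x)\be_1$. It vanishes at $z=0$
and $z=h$, and both $\bu$ and the pressure are periodic in $\xi=(x,y)$, with
periods $L_x$ and $L_y$. We work in wall units: velocities are measured in units
of $u_\tau=(Ph/2L_x)^{1/2}$ and lengths in units of $\nu/u_\tau$. The height of
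the channel becomes
\[
  H=\frac{hu_\tau}{\nu}=\Big(\frac{Ph^3}{2\nu^2L_x}\Big)^{1/2},
\]
and we keep the same letters for all other quantities. The equations read
\begin{equation}\label{nse}
  \partial_t\bu-\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\frac2H\be_1,\qquad
  \nabla\cdot\bu=0,
\end{equation}
in $\Omega=\TT\times(0,H)$, where $\TT=\RR^2/(L_x\ZZ\times L_y\ZZ)$. By a
\emph{channel} we mean a choice of $H,L_x,L_y>0$.

Let $\mathcal V$ be the space of divergence-free fields in $H^1(\Omega)^3$ which
vanish on the walls, and let $\mathcal H$ be its closure in $L^2(\Omega)^3$,
with inner product $(\cdot,\cdot)$. For $\bu,\Phi\in\mathcal V$, set
\[
  (\bF(\bu),\Phi)=\int_\Omega\Big(\frac2H\be_1\cdot\Phi-\nabla\bu:\nabla\Phi
     +(\bu\otimes\bu):\nabla\Phi\Big).
\]
The symbol $\|\cdot\|$ always denotes the $L^2$ norm in the variable $z$ alone,
and $\|\cdot\|_R$ the $L^2$ norm on $(0,R)$. Integrals without a stated domain
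or measure are taken in $z$ across the channel.

Let $\Gamma$ be the set of nonzero points of the lattice
$(2\pi/L_x)\ZZ\times(2\pi/L_y)\ZZ$, and write
\[
  \bu=\hat\bu_0(z)+\sum_{k\in\Gamma}\hat\bu_k(z)e^{ik\cdot\xi}.
\]
The third component of $\hat\bu_0$ is zero. For $k\in\RR^2\setminus\{0\}$ and
$0<H\leq\infty$, define
\[
  V_k(0,H)=\{w\in H_0^1((0,H);\CC^3);\ ik\cdot w_h+w_3'=0\},\qquad w_h=(w_1,w_2).
\]
If $\bu\in\mathcal V$, then $\hat\bu_k\in V_k(0,H)$. Functions on $(0,H)$ are
extended by zero to $(0,\infty)$ when convenient. The enstrophy and the Reynolds
stress of a mode are
\[
  N_k(w)=\|w'\|^2+|k|^2\|w\|^2,\qquad \tau[w]=-\Re(w_1\bar w_3).
\]
Write $k=\kappa(c,s)$, with $\kappa=|k|$, and
$w_h=w_\parallel(c,s)+w_\perp(-s,c)$. Then $w_\parallel=iw_3'/\kappa$, so that
$V_k$ is parametrized by $(w_\perp,w_3)\in H_0^1\times H_0^2$, and
\begin{equation}\label{Nk}
  N_k(w)=\|w_\perp'\|^2+\kappa^2\|w_\perp\|^2
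   +\kappa^{-2}\|w_3''\|^2+2\|w_3'\|^2+\kappa^2\|w_3\|^2 .
\end{equation}
Since $\sup|w|^2\leq N_k(w)/\kappa$ and $\|w\|^2\leq N_k(w)/\kappa^2$, we have
\begin{equation}\label{L4}
  2\|\tau[w]\|\leq\|w\|_{L^4}^2\leq\kappa^{-3/2}N_k(w).
\end{equation}

We write $D=-i\nabla_\xi$, so that $\omega(D)$ multiplies the $k$-th Fourier
coefficient by $\omega(k)$. For $\omega\in C_c^\infty(\RR^2)$, this is the
convolution with a kernel whose $L^1(\RR^2)$ norm is at most
$C\|\omega\|_{H^2(\RR^2)}$. Hence
\begin{equation}\label{young}
  \|\omega(D)f\|_{L^1(\TT)}\leq C\|\omega\|_{H^2(\RR^2)}\|f\|_{L^1(\TT)},
\end{equation}
with $C$ independent of the periods.

\section{Statistical solutions and the Reynolds equations}\label{sec:stat}

We use only the following properties of the stationary statistical solutions of
\cite{FMRT,RRT}, and take them as the definition. Brackets denote the average
with respect to $\mu$.

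\begin{dfn}\label{sss}
A stationary statistical solution is a Borel probability measure $\mu$ on
$\mathcal H$, carried by $\mathcal V$, such that
\begin{enumerate}
\item $\av{\int_\Omega|\nabla\bu|^2}<\infty$;
\item for all $\Phi_1,\dots,\Phi_n\in\mathcal V$ and $\psi\in C_c^1(\RR^n)$,
\[
  \sum_{j=1}^n\Big\langle\partial_j\psi\big((\bu,\Phi_1),\dots,(\bu,\Phi_n)\big)
  \,(\bF(\bu),\Phi_j)\Big\rangle=0;
\]
\item $\av{\int_\Omega|\nabla\bu|^2}\leq(2/H)\av{\int_\Omega u_1}$.
\end{enumerate}
\end{dfn}

By (1), each $(\bF(\bu),\Phi_j)$ is integrable. A cut-off and dominated
convergence then extend (2) to every $\psi\in C^1(\RR^n)$ with bounded gradient.

For a function $f$ of $\bu$ and $\xi$, put
$\EE f=\av{|\TT|^{-1}\int_\TT f\,d\xi}$. The mean longitudinal velocity, the
mean enstrophy per unit area and its fluctuating part are
\[
  U=\frac1H\int\EE u_1,\qquad N=\EE\|\nabla\bu\|^2,\qquad
  N_f=\sum_{k\in\Gamma}\av{N_k(\hat\bu_k)}.
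\]
In wall units,
\begin{equation}\label{CfRe}
  \Rey=UH,\qquad C_f=2/U^2 .
\end{equation}
The mean shear, the Reynolds stress and the total stress are
\[
  m(z)=\EE\,\partial_zu_1,\qquad
  T(z)=-\EE(u_1u_3)=\sum_{k\in\Gamma}\av{\tau[\hat\bu_k]},\qquad
  \sigma(z)=1-\frac{2z}H .
\]
Note that $\|\sigma\|^2=H/3$.

We say that $\mu$ is \emph{symmetric} if it is invariant under the reflection
$(z,u_3)\mapsto(H-z,-u_3)$. The average of $\mu$ and its reflection is a
symmetric stationary statistical solution with the same $U$ and $N$. It is
therefore enough to estimate $U$ for symmetric solutions.

\begin{prop}\label{reynolds}
For every symmetric stationary statistical solution,
\begin{equation}\label{balance}
  m+T=\sigma,\qquad 2U=\int\sigma m,\qquad \|m\|^2+N_f\leq N\leq 2U .
\end{equation}
In particular, $N_f\leq\int mT\leq 2U$ and $U\leq H/6$.
\end{prop}

\begin{proof}
Condition (2), with $\psi$ linear and $\Phi=\varphi(z)\be_1$, gives
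$\int(m+T-\sigma)\varphi'=0$ for all $\varphi\in H_0^1(0,H)$. Thus $m+T-\sigma$
is constant, and it vanishes because it is odd about $z=H/2$. The formula for $U$
is an integration by parts. The inequalities in \eqref{balance} follow from
Jensen's inequality and condition (3). Finally, $\int mT=2U-\|m\|^2$ and
$2U\leq\|\sigma\|\|m\|\leq(2UH/3)^{1/2}$.
\end{proof}

We now take test fields which depend on $\xi$. Fix $R<H$. For a complex-valued
$\zeta\in C_c^\infty(0,R)$ and $k\in\RR^2$, the field
\[
  \Phi_{\zeta,k}=e^{-ik\cdot\xi}\big(-ik\zeta'(z),\,|k|^2\zeta(z)\big)
\]
is divergence free. For $w\in L^2((0,R);\CC^3)$ and for a symmetric matrix
function $\Sigma\in L^1(0,R)$, define
\begin{align*}
  \ell_\zeta(k)w&=\int_0^R\big(-i\zeta'\,k\cdot w_h+|k|^2\zeta w_3\big)\,dz,\\
  s_\zeta(k)\Sigma&=\int_0^R\Big(-\zeta'\sum_{p,q=1}^2k_pk_q\Sigma_{pq}
   -i(\zeta''+|k|^2\zeta)\sum_{p=1}^2k_p\Sigma_{p3}
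   +|k|^2\zeta'\Sigma_{33}\Big)dz .
\end{align*}
These are polynomials in $k$ whose coefficients are bounded linear functionals
on $L^2(0,R)$ and on $L^1(0,R)$, respectively. For $k\in\Gamma$, a direct
computation gives
\[
  \frac1{|\TT|}\int_\Omega\bu\cdot\Phi_{\zeta,k}=\ell_\zeta(k)\hat\bu_k,\qquad
  \frac1{|\TT|}\int_\Omega(\bu\otimes\bu):\nabla\Phi_{\zeta,k}
   =s_\zeta(k)\widehat{(\bu\otimes\bu)}_k .
\]
Tensor products and dot products are always taken without complex conjugation.

By an \emph{observable} we mean a function of $\bu$ and $\xi$ of the form
\[
  O=\omega(D)\ell_\zeta(D)\bu,\qquad\omega\in C_c^\infty(\RR^2).
\]
For each $\xi$, we have $O(\xi)=\int_\Omega\bu\cdot\Phi^\xi$, where
$\Phi^\xi=|\TT|^{-1}\sum_{k\in\Gamma}\omega(k)e^{ik\cdot\xi}\Phi_{\zeta,k}$ is a
finite sum and belongs to $\mathcal V+i\mathcal V$. We set
$\dot O(\xi)=(\bF(\bu),\Phi^\xi)$, extending the pairing linearly. The force does
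not contribute, and so
\begin{equation}\label{Odot}
  \dot O=\omega(D)s_\zeta(D)(\bu\otimes\bu)
    +\omega(D)\big(\ell_{\zeta''}(D)-|D|^2\ell_\zeta(D)\big)\bu .
\end{equation}
The Poincar\'e inequality gives $\EE\|\bu\|_R^2\leq R^2N$. By \eqref{young},
\begin{equation}\label{Obound}
  \EE|\dot O|\leq C(\omega,\zeta,R)\,(1+N),
\end{equation}
with a constant which does not depend on the channel.

The next lemma says that a quantity which is forced quadratically cannot remain
small. The point is that only first moments of the time derivatives appear.

\begin{lem}\label{degreeone}
Let $B:\CC^d\to\CC^{d'}$ be a homogeneous quadratic map with $|B(X)|\geq|X|^2$
for all $X$. There is a constant $C$, depending only on $B$, such that for every
stationary statistical solution, all vectors of observables $X$ and $Y$ with $d$
and $d'$ components, and all $\varepsilon>0$,
\[
  \EE|X|^2\leq C\Big(\EE|\dot Y-B(X)|+\varepsilon\,\EE|\dot X|
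     +\varepsilon^{-2}\,\EE|Y|^2\Big).
\]
\end{lem}

\begin{proof}
For $t>0$, consider the smooth function
\[
  \psi(X,Y)=\frac{\Re\big(\overline{B(X)}\cdot Y\big)}{\Lambda},\qquad
  \Lambda=|X|^2+\varepsilon^{-2}|Y|^2+t .
\]
Since $|X|\leq\Lambda^{1/2}$ and $|Y|\leq\varepsilon\Lambda^{1/2}$, its real
differentials satisfy $|\partial_X\psi|\leq C\varepsilon$ and
$|\partial_Y\psi|\leq C$. Moreover,
\begin{align*}
  \partial_Y\psi\,[B(X)]&=\frac{|B(X)|^2}{\Lambda}
   -\frac{2\big(\Re(\overline{B(X)}\cdot Y)\big)^2}{\varepsilon^2\Lambda^2}\\
  &\geq\frac{|X|^4}{\Lambda}-C\varepsilon^{-2}|Y|^2
  \geq|X|^2-t-(C+1)\varepsilon^{-2}|Y|^2 .
\end{align*}
Apply condition (2) of Definition \ref{sss} for each $\xi$ and average over
$\TT$. This gives $\EE(\partial_X\psi[\dot X]+\partial_Y\psi[\dot Y])=0$. Write
$\dot Y=B(X)+(\dot Y-B(X))$, use the bounds above, and let $t\to0$.
\end{proof}

\section{The optimal background flow bound}\label{sec:bg}

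For a real $g\in L^2(0,H)$ and $w\in V_k(0,H)$, let
\[
  Q_{g,k}(w)=N_k(w)-2\int g\,\tau[w].
\]
For $a>0$, let
\[
  J(a,g)=a\int g\sigma-\frac a2\|g+\vartheta\sigma\|^2,\qquad
  \vartheta=\frac{a-1}{2a}.
\]

\begin{dfn}
The profile $g$ is $\Gamma$-admissible if it satisfies the spectral constraint
$Q_{g,k}\geq0$ on $V_k(0,H)$ for every $k\in\Gamma$. The optimal background flow
bound for the channel is
\[
  \beta(H,\Gamma)=\sup\{J(a,g);\ a>0,\ g\text{ is $\Gamma$-admissible}\}.
\]
When the constraint is imposed for all $k\in\RR^2\setminus\{0\}$, we denote the
supremum by $\beta_*(H)$, and we set
\[
  C_f^{\rm bg}(H)=\frac{2}{\beta_*(H)^2},\qquad
  C_*=\limsup_{H\to\infty}C_f^{\rm bg}(H).
\]
\end{dfn}

Clearly $\beta_*(H)\leq\beta(H,\Gamma)$. Also $\beta_*(H)>0$, because $t\sigma$
satisfies the spectral constraint for small $t>0$, and $J(1,t\sigma)>0$.

\begin{rmk}
For a background flow $U_1(z)\be_1$, take $g=U_1'$. Add to $2U$ the energy
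inequality with multiplier $a$ and the Reynolds equations tested with
$2aU_1\be_1$. The infimum of the resulting quadratic functional over
$\mathcal V$ is $2J(a,g)$ if $g$ is admissible, and $-\infty$ otherwise. Thus $a$
is the balance parameter, and the estimates of \cite{RRT} correspond to $a=1$. We
do not require $\int g=0$, which can only increase $\beta$. More general
background fields give nothing more, by symmetry; see \cite{FAW,RG}.
\end{rmk}

The method rests on an algebraic identity. If $m,T\in L^2(0,H)$ satisfy
$m+T=\sigma$ and $N_f$ is any number, then
\begin{equation}\label{identity}
  \frac1a\Big(\int\sigma m-2J(a,g)\Big)
  =\|m-g-\vartheta\sigma\|^2+\Big(N_f-2\int gT\Big)+\Big(\int mT-N_f\Big).
\end{equation}
To check it, expand the square and use $a(1-2\vartheta)=1$. For a symmetric
stationary statistical solution and an admissible $g$, the second term on the
right is
\begin{equation}\label{defect}
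  \Qcal=\sum_{k\in\Gamma}\av{Q_{g,k}(\hat\bu_k)}\geq0,
\end{equation}
and the third is nonnegative by Proposition \ref{reynolds}. We recover the known
estimates
\begin{equation}\label{known}
  0<\beta_*(H)\leq\beta(H,\Gamma)\leq U\leq H/6 .
\end{equation}
The same reasoning applies to finitely many modes $w^j\in V_{k_j}(0,H)$,
$k_j\in\Gamma$, with $T=\sum_j\tau[w^j]$, $N_f=\sum_jN_{k_j}(w^j)$ and
$m=\sigma-T$. It shows that
\begin{equation}\label{trial}
  \|m\|^2+N_f\leq\int\sigma m\quad\Longrightarrow\quad
  \beta(H,\Gamma)\leq\frac12\int\sigma m .
\end{equation}

We first check that $\beta$ stays bounded. The trial field is a crude form of
the nested boundary layers of Busse \cite{Bu}.

\begin{prop}\label{betaupper}
For each $\gamma>0$ there are $M_\gamma$ and $H_\gamma$ such that
$\beta(H,\Gamma)\leq M_\gamma$ whenever $H\geq H_\gamma$ and $L_y\geq\gamma H$.
In particular, $\beta_*(H)\leq M_1$ for $H\geq H_1$, and $C_*>0$.
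\end{prop}

\begin{proof}
Let $d(z)=z(H-z)/H$, which lies between half the distance to the walls and that
distance. Choose a real $\chi\in C_c^\infty(1/2,2)$ with
$\sum_{j\in\ZZ}\chi(2^{-j}r)^2=1$ for $r>0$. For $j\geq0$, put
$\chi_j=\chi(2^{-j}d)$. This function is zero unless $2^j<H/2$. Its support has
measure at most $2^{j+3}$, and $|\chi_j'|\leq C2^{-j}$, $|\chi_j''|\leq C4^{-j}$.
For $2^j<H/2$, choose $k_j=(0,\kappa_j)\in\Gamma$ with
$1\leq2^j\kappa_j\leq1+\pi/\gamma$, and set
\[
  w^j=(1-t)^{1/2}\big(-\sigma\chi_j,\ i\chi_j'/\kappa_j,\ \chi_j\big)
  \in V_{k_j}(0,H),\qquad t=A/H\leq1 .
\]
Then $N_{k_j}(w^j)\leq C(\gamma)2^{-j}$, so $N_f\leq K$ for some $K=K(\gamma)$.
Also,
\[
  m=t\sigma+(1-t)m_0,\qquad m_0=\sigma\Big(1-\sum_{j\geq0}\chi_j^2\Big),
\]
and $m_0$ is supported in a set of measure at most $4$. Hence
\[
  \frac A3\leq\int\sigma m\leq\frac A3+4,\qquad\|m\|^2\leq\frac{2A^2}{3H}+8 .
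\]
With $A=3(K+9)$ and $H\geq A^2$, the result follows from \eqref{trial}.
\end{proof}

Next we bound $C_*$ explicitly, through a pointwise estimate for the Reynolds
stress of the type introduced by Howard \cite{Ho}.

\begin{prop}\label{explicit}
We have $C_*\leq\frac34\sqrt{0.035}<0.141$.
\end{prop}

\begin{proof}
Let $c_0=\sqrt{0.035}$. We claim that, for $w\in V_k(0,\infty)$ and $\kappa=|k|$,
\begin{equation}\label{pointwise}
  2|\tau[w](z)|\leq\min\{c_0z,\ \kappa z^2\}\,N_k(w).
\end{equation}
Integration by parts and \eqref{Nk} give
$\|(\partial_z+\kappa)w_1\|^2\leq N_k(w)$ and
$\|(\partial_z+\kappa)^2w_3\|^2\leq\kappa^2N_k(w)$. Inverting these operators
from $z=0$, we find $|w_j(z)|^2\leq G_jN_k(w)$ for $j=1,3$, where
\[
  G_1=\int_0^ze^{-2\kappa r}dr,\qquad G_3=\kappa^2\int_0^zr^2e^{-2\kappa r}dr .
\]
The map $w\mapsto(-\bar w_1,-\bar w_2,\bar w_3)$ preserves $V_k$ and $N_k$. Hence,
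for $t>0$, the two functionals $w\mapsto tw_1(z)\pm t^{-1}w_3(z)$ have the same
norm on the Hilbert space $(V_k,N_k)$. By the parallelogram law, its square is at
most $t^2G_1+t^{-2}G_3$. Since
\[
  4\Re(w_1\bar w_3)=|tw_1+t^{-1}w_3|^2-|tw_1-t^{-1}w_3|^2,
\]
optimizing in $t$ gives $2|\tau[w](z)|\leq(G_1G_3)^{1/2}N_k(w)$.

Clearly $G_1G_3\leq\kappa^2z^4$. Moreover, $G_1G_3=z^2f(2\kappa z)$, where
\[
  f(r)=\frac{(1-e^{-r})\big(1-e^{-r}(1+r+r^2/2)\big)}{2r^2},
\]
\[
  \frac{rf'(r)}{f(r)}=\frac r{e^r-1}+\frac{r^3/2}{e^r-1-r-r^2/2}-2 .
\]
The last expression is decreasing, as the power series of the denominators show.
It is positive at $r=1.9$ and lies in $(-0.013,0)$ at $r=2$. Since
$f(2)<0.03495$, we get $\sup f\leq f(2)(2/1.9)^{0.013}<0.035$. This proves
\eqref{pointwise}.

Fix $z_0$ with $c_0z_0^2/6<1$, and let
\[
  g(z)=g_0(z)-g_0(H-z),\qquad g_0(z)=(1-z/z_0)_+ .
\]
We verify that $Q_{g,k}\geq0$ for all $k\neq0$ when $H$ is large. If
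$\kappa\leq\kappa_0=1/(2z_0^3)$, the second bound in \eqref{pointwise}, used at
each wall, gives $2\int|g\,\tau[w]|\leq2\kappa z_0^3N_k(w)\leq N_k(w)$.

If $\kappa>\kappa_0$, multiply $w_\perp$ and $w_3$ by a cut-off function equal to
$1$ on $(0,H/4)$ and to $0$ beyond $H/2$, with $j$-th derivative $O(H^{-j})$. By
\eqref{Nk}, the resulting field has enstrophy at most $(1+C/(\kappa_0H))N^-$,
where $N^-$ is the part of $N_k(w)$ coming from $(0,H/2)$. The first bound in
\eqref{pointwise} gives
\[
  2\int_0^{H/2}|g\,\tau[w]|\,dz
  \leq\frac{c_0z_0^2}6\Big(1+\frac C{\kappa_0H}\Big)N^-\leq N^-
\]
for large $H$. The upper half of the channel is treated in the same way.

Finally, $J(1,g)\to2z_0/3$ as $H\to\infty$. Letting $z_0^2\to6/c_0$, we obtain
$\liminf\beta_*^2\geq8/(3c_0)$, that is, $C_*\leq3c_0/4$.
\end{proof}

\section{Marginal modes of the spectral constraint}\label{sec:marg}

In this section $0<H\leq\infty$, and $g\in L^2(0,H)$ is real and arbitrary. We
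fix $R\in(0,H)$ such that
\begin{equation}\label{Rcond}
  \text{either $g\equiv0$ on $(0,H)$, or $g\not\equiv0$ on $(0,R)$.}
\end{equation}
This holds for every $R$ close enough to $H$. The Hermitian form associated with
$Q_{g,k}$ is
\[
  Q_{g,k}(w,\varphi)=\int\big(w'\cdot\bar\varphi'+|k|^2w\cdot\bar\varphi
   +g(w_1\bar\varphi_3+w_3\bar\varphi_1)\big).
\]
It is bounded on $V_k(0,H)$ by \eqref{L4}. We call its kernel $\Mcal_k$ the space
of \emph{marginal modes}.

\begin{lem}\label{closure}
Suppose that $H_j\to H$, $k_j\to k\neq0$ and $g_j\rightharpoonup g$ in
$L^2(0,\infty)$. Let $w^j\in V_{k_j}(0,H_j)$ satisfy $N_{k_j}(w^j)=1$ and
\[
  |Q_{g_j,k_j}(w^j,\varphi)|\leq\varepsilon_jN_{k_j}(\varphi)^{1/2}
  \quad\text{for all }\varphi\in V_{k_j}(0,H_j),
\]
where $\varepsilon_j\to0$. Then a subsequence of $w^j$ converges, uniformly on
bounded intervals, to an element of $\Mcal_k$.
\end{lem}

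\begin{proof}
A subsequence converges weakly in $H^1_0(0,\infty)$ and uniformly on bounded
intervals. The limit $w$ vanishes beyond $H$ and belongs to $V_k(0,H)$. Fix
$\varphi_\perp,\varphi_3\in C_c^\infty(0,H)$. For large $j$, they define fields
$\varphi^j\in V_{k_j}(0,H_j)$, which converge smoothly to the corresponding
$\varphi\in V_k(0,H)$. Passing to the limit gives $Q_{g,k}(w,\varphi)=0$, and
such $\varphi$ are dense in $V_k(0,H)$.
\end{proof}

\begin{lem}\label{unique}
For $k\neq0$, the space $\Mcal_k$ is finite dimensional. If $w\in\Mcal_k$ and
$w_3=0$ on $(0,R)$, then $w=0$.
\end{lem}

\begin{proof}
With $k=\kappa(c,s)$, a marginal mode satisfies, in the sense of distributions,
\begin{align}
  w_\perp''&=\kappa^2w_\perp-sgw_3,\label{EL1}\\
  (w_3'''+ic\kappa gw_3)'&=2\kappa^2w_3''-\kappa^4w_3-\kappa^2gw_1,\label{EL2}
\end{align}
where $w_1=icw_3'/\kappa-sw_\perp$. This is a linear first order system for
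\[
  (w_\perp,\ w_\perp',\ w_3,\ w_3',\ w_3'',\ w_3'''+ic\kappa gw_3),
\]
whose coefficients are integrable on bounded intervals. A solution is determined
by its value at one point, so $\Mcal_k$ is finite dimensional.

Suppose that $w_3=0$ on $(0,R)$. On that interval, \eqref{EL1} gives
$w_\perp=C\sinh\kappa z$, and \eqref{EL2} gives $sgw_\perp=0$. If $sg\not\equiv0$
on $(0,R)$, then $C=0$. Otherwise, by \eqref{Rcond}, $sg\equiv0$ on $(0,H)$. Then
$w_\perp''=\kappa^2w_\perp$ on $(0,H)$, with $w_\perp\in H_0^1(0,H)$, and again
$C=0$. Thus $w$ vanishes on $(0,R)$, and hence everywhere.
\end{proof}

The no-slip condition enters through the next lemma, which says that every
marginal mode forces its second harmonic.

\begin{lem}\label{harmonic}
Let $k\neq0$ and $w\in\Mcal_k$. Each of the following conditions implies $w=0$:
\begin{enumerate}
\item $\ell_\zeta(k)w=0$ for all $\zeta\in C_c^\infty(0,R)$;
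\item $s_\zeta(2k)(w\otimes w)=0$ for all $\zeta\in C_c^\infty(0,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{unique}, it suffices to show that $w_3=0$ on $(0,R)$. Recall that
$w_3\in H^2$, $w_3(0)=w_3'(0)=0$ and $k\cdot w_h=iw_3'$. We have
$\ell_\zeta(k)w=\int(\zeta'w_3'+\kappa^2\zeta w_3)$. So (1) gives
$w_3''=\kappa^2w_3$ on $(0,R)$, and $w_3=0$ there.

For (2), we compute
\begin{align*}
  s_\zeta(2k)(w\otimes w)
  &=\int\Big(4\zeta'(w_3')^2+2(\zeta''+4\kappa^2\zeta)w_3w_3'
     +4\kappa^2\zeta'w_3^2\Big)\\
  &=2\int\zeta'\big((w_3')^2-w_3w_3''\big).
\end{align*}
Thus $(w_3')^2-w_3w_3''$ is constant on $(0,R)$. Since $|w_3'|\leq Cz^{1/2}$ and
$|w_3|\leq Cz^{3/2}$, its average over $(0,r)$ tends to zero with $r$, and the
constant is zero. Let $(z_1,z_2)$ be a component of the set
$\{z\in(0,R);\ w_3(z)\neq0\}$. On it $(w_3'/w_3)'=0$, so $w_3$ is a nonzero
multiple of an exponential. This contradicts $w_3(z_1)=0$.
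\end{proof}

Fix $k_*\neq0$ and a basis $W_1,\dots,W_d$ of $\Mcal_{k_*}$. By Lemma
\ref{harmonic}(1), there are $\eta_1,\dots,\eta_d\in C_c^\infty(0,R)$ with
$\ell_{\eta_i}(k_*)W_j=\delta_{ij}$. Then
\begin{equation}\label{Pi}
  \Pi w=\sum_{j=1}^d\big(\ell_{\eta_j}(k_*)w\big)W_j
\end{equation}
is a bounded operator on $L^2((0,R);\CC^3)$ which fixes the elements of
$\Mcal_{k_*}$. For $X\in\CC^d$, put $W_X=\sum_jX_jW_j$. By Lemma
\ref{harmonic}(2) and the compactness of the unit sphere of $\CC^d$, there are
$\zeta_1,\dots,\zeta_{d'}\in C_c^\infty(0,R)$ such that the quadratic map
\begin{equation}\label{Bmap}
  B_i(X)=s_{\zeta_i}(2k_*)(W_X\otimes W_X),\qquad i=1,\dots,d',
\end{equation}
satisfies $|B(X)|\geq|X|^2$. If $d=0$, we take $\Pi=0$.

\begin{lem}\label{near}
For every $\varepsilon>0$ there is $r\in(0,|k_*|)$ such that
$\|w-\Pi w\|_R^2\leq\varepsilon\|w\|_R^2$ for all $w\in\Mcal_k$ with
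$|k-k_*|\leq r$.
\end{lem}

\begin{proof}
Otherwise there are $k_j\to k_*$ and $w^j\in\Mcal_{k_j}$, with $N_{k_j}(w^j)=1$,
for which the inequality fails. By Lemma \ref{closure}, we may assume that
$w^j\to w\in\Mcal_{k_*}$. Then $\varepsilon\|w\|_R^2\leq\|w-\Pi w\|_R^2=0$, and
$w=0$ by Lemma \ref{unique}. So $\tau[w^j]$ tends to zero uniformly on bounded
intervals, and it is bounded in $L^2$ by \eqref{L4}. This is incompatible with
$1=N_{k_j}(w^j)=2\int g\,\tau[w^j]$.
\end{proof}

\section{The forcing of the second harmonic}\label{sec:harm}

We now prove that a statistical solution made of almost marginal modes carries
almost no Reynolds stress near the wall.

\begin{thm}\label{rigidity}
Let $\mu_n$ be stationary statistical solutions in channels with arbitrary
periods and with heights $H_n\to H\in(0,\infty]$. Let $g_n$ be
$\Gamma_n$-admissible profiles, and let $\Qcal_n$ be given by \eqref{defect}.
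Suppose that, for some $M$,
\[
  N(\mu_n)\leq M,\qquad\|g_n\|\leq M,\qquad\Qcal_n\to0 .
\]
Then the Reynolds stresses $T_n$ satisfy $\int_0^R|T_n|\,dz\to0$ for every $R<H$.
\end{thm}

\begin{proof}
It is enough to show that every subsequence has a further subsequence with this
property. We may thus assume that $g_n\rightharpoonup g$ in $L^2(0,\infty)$ and,
increasing $R$, that \eqref{Rcond} holds. Below, $\EE$ and $\av{\cdot}$ refer to
$\mu_n$, and $n$ is so large that $H_n>R$.

\smallskip\noindent
\emph{Step 1. The limiting spectrum.} Consider the measures on $\RR^2$
\[
  \rho_n=\sum_{k\in\Gamma_n\cup\{0\}}\av{\|\hat\bu_k\|_R^2}\,\delta_k .
\]
Their mass is at most $R^2M$. By \eqref{L4}, $Q_{g_n,k}\geq N_k/2$ for
$|k|\geq K=(2M)^{2/3}$, so $\rho_n(\{|k|\geq K\})\leq2R^2\Qcal_n\to0$. Along a
subsequence, $\rho_n$ therefore converges, against bounded continuous functions,
to a measure $\rho$ with compact support.

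Suppose that $\rho$ vanishes outside the origin. Incompressibility gives
$\|\hat u_{3,k}\|_R\leq R|k|\,\|\hat\bu_k\|_R$, whence
\[
  \EE\|u_3\|_R^2\leq\int_{\RR^2}\min\{1,R^2|k|^2\}\,d\rho_n\to0 .
\]
The conclusion follows from the Cauchy-Schwarz inequality.

It remains to rule out the other case. Let $k_*\neq0$ be a point of largest
modulus in the support of $\rho$. Put $\kappa=|k_*|$, $\mathbf n=k_*/\kappa$, and
take $\Pi$, $\eta_j$, $\zeta_i$ and $B$ as in \eqref{Pi} and \eqref{Bmap}. For
$\lambda>0$, let
\[
  Z_\lambda=\int_{\RR^2}e^{2\lambda\mathbf n\cdot k}\,d\rho(k).
\]
Since $k_*$ is in the support, $Z_\lambda\geq c_te^{2\lambda(\kappa-t)}$ for every
$t>0$, with $c_t>0$. On the support we have
$\mathbf n\cdot k\leq\kappa-|k-k_*|^2/2\kappa$. It follows that, for every $r>0$,
\begin{equation}\label{conc}
  \frac1{Z_\lambda}\int_{|k-k_*|\geq r}e^{2\lambda\mathbf n\cdot k}\,d\rho\to0
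  \quad\text{and}\quad
  \frac{(1+\lambda)^2e^{3\lambda\kappa/2}}{Z_\lambda}\to0
\end{equation}
as $\lambda\to\infty$. For a nonnegative quantity $f_{n,\lambda}$, we write
$f_{n,\lambda}=o(Z)$ when
\[
  \lim_{\lambda\to\infty}\ \limsup_{n\to\infty}\ f_{n,\lambda}/Z_\lambda=0 .
\]

\smallskip\noindent
\emph{Step 2. A complex translation.} Choose a real $\theta\in C_c^\infty(\RR^2)$,
equal to $1$ for $|k|\leq\kappa$ and supported in $|k|\leq3\kappa/2$. Define
\[
  \bu^\flat=\theta(D)\bu,\qquad A=e^{\lambda\mathbf n\cdot D}\bu^\flat .
\]
Both are trigonometric polynomials in $\xi$. By the Parseval identity, for fixed
$\lambda$,
\begin{equation}\label{flat}
  \EE\|\bu-\bu^\flat\|_R^2\to0,\qquad\EE\|A\|_R^2\to Z_\lambda
  \qquad\text{as }n\to\infty .
\end{equation}
In the same way, \eqref{conc} gives
\begin{equation}\label{mono}
  \EE\|(D-k_*)^\alpha A\|_R^2=o(Z)\qquad\text{for every multi-index }\alpha\neq0 .
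\end{equation}

\smallskip\noindent
\emph{Step 3. The field $A$ is close to the marginal modes.} We claim that
\begin{equation}\label{close}
  \EE\|A-\Pi A\|_R^2=o(Z).
\end{equation}
Given $\varepsilon>0$, take $r$ from Lemma \ref{near}. For every $\varepsilon'>0$
there is $C'$ such that, for all large $n$, all $k\in\Gamma_n$ with
$|k-k_*|\leq r$ and all $w\in V_k(0,H_n)$,
\begin{equation}\label{approx}
  \|w-\Pi w\|_R^2\leq\varepsilon\|w\|_R^2+\varepsilon'N_k(w)+C'Q_{g_n,k}(w).
\end{equation}
Indeed, suppose not. Then \eqref{approx} fails with $C'=j$ for some $n_j\geq j$,
$k_j$ and $w^j$, with $N_{k_j}(w^j)=1$. We may assume that $k_j\to k$, and
$k\neq0$ since $r<\kappa$. The left-hand side is bounded, so
$Q_{g_{n_j},k_j}(w^j)\to0$. These forms are nonnegative and, by \eqref{L4},
uniformly bounded. The Cauchy-Schwarz inequality thus allows us to apply Lemma
\ref{closure}. We obtain $w\in\Mcal_k$ with
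$\|w-\Pi w\|_R^2\geq\varepsilon\|w\|_R^2+\varepsilon'$, contrary to Lemma
\ref{near}.

Now
\[
  \EE\|A-\Pi A\|_R^2=\sum_ke^{2\lambda\mathbf n\cdot k}\theta(k)^2
     \av{\|\hat\bu_k-\Pi\hat\bu_k\|_R^2}.
\]
By \eqref{approx}, the terms with $|k-k_*|\leq r$ add up to at most
\[
  \varepsilon\,\EE\|A\|_R^2+C(\lambda)(\varepsilon'M+C'\Qcal_n).
\]
The remaining terms are $o(Z)$, by \eqref{conc} and the boundedness of $\Pi$. Let
$n\to\infty$, $\varepsilon'\to0$, $\lambda\to\infty$ and $\varepsilon\to0$, in
this order, to obtain \eqref{close}.

If $d=0$, then \eqref{close} already contradicts \eqref{flat}. Otherwise,
introduce the observables
\[
  X_j=\ell_{\eta_j}(D)A,\qquad j=1,\dots,d .
\]
By \eqref{mono}, replacing $D$ by $k_*$ here makes an error whose mean square is
$o(Z)$. So \eqref{close} yields
\begin{equation}\label{AX}
  \EE\|A-W_X\|_R^2=o(Z).
\end{equation}

\smallskip\noindent
\emph{Step 4. The second harmonic.} Choose $\Theta\in C_c^\infty(\RR^2)$ equal to
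$1$ for $|k|\leq3\kappa$, and introduce the observables
\[
  Y_i=\omega_\lambda(D)\ell_{\zeta_i}(D)\bu,\qquad
  \omega_\lambda(k)=e^{\lambda\mathbf n\cdot k}\big(\Theta(k)-\theta(k)\big).
\]
The symbol $\omega_\lambda$ vanishes on the support of $\rho$. Hence, for fixed
$\lambda$,
\begin{equation}\label{Ysmall}
  \EE|Y|^2\to0\qquad\text{as }n\to\infty .
\end{equation}
We claim that
\begin{equation}\label{Ydot}
  \EE|\dot Y-B(X)|=o(Z).
\end{equation}

The linear terms in the expression \eqref{Odot} for $\dot Y_i$ tend to zero in
mean square, for the same reason as $Y$. In the quadratic term, \eqref{young} and
\eqref{flat} allow us to replace $\bu$ by $\bu^\flat$. Thus, for fixed $\lambda$,
\[
  \EE\big|\dot Y_i-\omega_\lambda(D)s_{\zeta_i}(D)(\bu^\flat\otimes\bu^\flat)\big|\to0 .
\]
The spectrum of $\bu^\flat\otimes\bu^\flat$ lies in $|k|\leq3\kappa$, and
$e^{\lambda\mathbf n\cdot D}$ is multiplicative on trigonometric polynomials.
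Therefore
\[
  \omega_\lambda(D)s_{\zeta_i}(D)(\bu^\flat\otimes\bu^\flat)
  =s_{\zeta_i}(D)(A\otimes A)
   -e^{\lambda\mathbf n\cdot D}\theta(D)s_{\zeta_i}(D)(\bu^\flat\otimes\bu^\flat).
\]
By \eqref{young}, the mean absolute value of the last term is at most
$C(1+\lambda)^2e^{3\lambda\kappa/2}$, with $C$ independent of $n$ and $\lambda$.
This is $o(Z)$ by \eqref{conc}.

In the first term, expand the polynomial $s_{\zeta_i}$ about $2k_*$ and use the
Leibniz formula
\[
  (D-2k_*)^\alpha(A\otimes A)=\sum_{\alpha'\leq\alpha}\binom{\alpha}{\alpha'}
   (D-k_*)^{\alpha'}A\otimes(D-k_*)^{\alpha-\alpha'}A .
\]
By \eqref{flat}, \eqref{mono} and the Cauchy-Schwarz inequality,
\[
  \EE\big|s_{\zeta_i}(D)(A\otimes A)-s_{\zeta_i}(2k_*)(A\otimes A)\big|=o(Z).
\]
Finally, by \eqref{flat} and \eqref{AX},
\[
  \EE\big|s_{\zeta_i}(2k_*)(A\otimes A)-B_i(X)\big|
  \leq C\,\EE\big(\|A-W_X\|_R(\|A\|_R+\|W_X\|_R)\big)=o(Z).
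\]
This proves \eqref{Ydot}.

\smallskip\noindent
\emph{Step 5. Conclusion.} For fixed $\lambda$, \eqref{Obound} bounds
$\EE|\dot X|$ uniformly in $n$. Apply Lemma \ref{degreeone}, let $n\to\infty$
using \eqref{Ysmall}, and then let $\varepsilon\to0$. We find
\[
  \limsup_{n\to\infty}\EE|X|^2\leq C\limsup_{n\to\infty}\EE|\dot Y-B(X)|,
\]
where $C$ does not depend on $\lambda$. By \eqref{Ydot}, $\EE|X|^2=o(Z)$. Then
\eqref{AX} gives $\EE\|A\|_R^2=o(Z)$, which contradicts \eqref{flat}.
\end{proof}

\section{Estimates on the mean velocity and on the skin friction}\label{sec:main}

We begin with an estimate valid at all Reynolds numbers. Recall that $H/6$ is the
largest possible value of $U$.

\begin{thm}\label{gap}
For all $M,\eta>0$ there is $\delta>0$ with the following property. In every
channel, every stationary statistical solution with $U\leq\min\{M,\,H/6-\eta\}$
satisfies
\[
  U\geq\beta(H,\Gamma)+\delta .
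\]
\end{thm}

\begin{proof}
Suppose not. Then there are channels, symmetric solutions $\mu_n$ satisfying the
hypothesis, numbers $a_n>0$ and admissible profiles $g_n$ such that
\[
  0\leq\delta_n=U_n-J(a_n,g_n)\to0 .
\]
We verify the hypotheses of Theorem \ref{rigidity}, omitting the index $n$ for
the moment. By Proposition \ref{reynolds}, $\|m\|^2\leq N\leq2M$. Put
\[
  S=\int\sigma T=\frac H3-2U\geq2\eta,\qquad r=m-g-\vartheta\sigma .
\]
Since $\int mT\geq0$, we have $\|T\|^2\leq S$. Identity \eqref{identity} gives
\begin{equation}\label{small}
  a(\|r\|^2+\Qcal)\leq2\delta .
\end{equation}
Substituting $g=m-r-\vartheta\sigma$ in $\Qcal=N_f-2\int gT$, we find
\begin{equation}\label{theta}
  2\vartheta S=\Qcal+\Big(2\int mT-N_f\Big)-2\int rT,
\end{equation}
and the term in parentheses lies in $[0,4M]$.

If $a<1/2$, then $-2\vartheta>1/(2a)$, and \eqref{theta} gives
$S/(2a)\leq2\|r\|S^{1/2}$. With \eqref{small}, this implies
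$2\eta\leq S\leq16a^2\|r\|^2\leq16\delta$, which is false for large $n$. Hence
$a\geq1/2$ and $\|r\|^2+\Qcal\leq4\delta$. Now \eqref{theta} gives
\[
  2|\vartheta|S\leq4\delta+4M+4(\delta S)^{1/2},
\]
so $|\vartheta|S^{1/2}$ is bounded. Since $\|\sigma\|^2=S+2U\leq(1+M/\eta)S$, the
norm $\|g\|\leq\|m\|+\|r\|+|\vartheta|\|\sigma\|$ is bounded as well.

Since $H_n\geq6\eta$, we may assume that $H_n\to H\in(0,\infty]$. By Theorem
\ref{rigidity}, $\int_0^R|T_n|\,dz\to0$ for every $R<H$. If $H=\infty$, then
\[
  R=\lim_{n\to\infty}\int_0^R(\sigma_n-T_n)\,dz
   =\lim_{n\to\infty}\int_0^Rm_n\,dz\leq(2MR)^{1/2},
\]
which is false for $R>2M$. If $H<\infty$, take $R>H/2$. By symmetry,
\[
  S_n=2\int_0^{H_n/2}\sigma_nT_n\,dz\to0,
\]
contrary to $S_n\geq2\eta$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{mainthm}
There are absolute constants $\delta_0>0$ and $H_0$ such that, in every channel
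with $H\geq H_0$ and for every stationary statistical solution,
\begin{equation}\label{mainU}
  U\geq(1+\delta_0)\beta_*(H),\qquad
  \frac{12}{\Rey}\leq C_f\leq\frac{C_f^{\rm bg}(H)}{(1+\delta_0)^2}.
\end{equation}
For channels with $L_y\geq\gamma H$, one also has
$U\geq(1+\delta_0)\beta(H,\Gamma)$ for $H\geq H_0$, where $\delta_0>0$ and $H_0$
now depend only on $\gamma$.
\end{thm}

\begin{proof}
Let $\delta$ be given by Theorem \ref{gap}, with $M=M_1+1$ and $\eta=1$, and let
$H_0=\max\{H_1,6(M+1)\}$. If $U\leq M$, then
$U\geq\beta(H,\Gamma)+\delta\geq\beta_*(H)+\delta$. If $U>M$, then
$U\geq\beta_*(H)+1$ by Proposition \ref{betaupper}. Since $\beta_*(H)\leq M_1$,
the first inequality holds with $\delta_0=\min\{1,\delta\}/M_1$. The bounds for
$C_f$ follow from \eqref{CfRe} and $U\leq H/6$. The last assertion is proved in
the same way, with $M_\gamma$ and $H_\gamma$ in place of $M_1$ and $H_1$.
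\end{proof}

\begin{cor}\label{asym}
There are absolute constants $\delta_*>0$ and $\Rey_0$ such that, in every
channel, every stationary statistical solution with $\Rey\geq\Rey_0$ satisfies
\[
  \frac{12}{\Rey}\leq C_f\leq C_*-\delta_*<0.141 .
\]
\end{cor}

\begin{proof}
Since $\Rey=UH\leq H^2/6$, a large Reynolds number forces $H$ to be large. By
Propositions \ref{betaupper} and \ref{explicit}, $0<C_*<0.141$. By Theorem
\ref{mainthm}, any positive $\delta_*<C_*(1-(1+\delta_0)^{-2})$ will do.
\end{proof}

\begin{rmk}
If the wall layers of the channel are identified with those of Couette flow, the
constant of \cite{PK03} corresponds to $C_*\approx8\times0.008553\approx0.068$.
The friction factor bound $0.27$ of \cite{PK05}, divided by $4$, agrees with this
value. We have neither proved nor used this identification. Corollary \ref{asym}
improves on $C_*$, whatever its value is.
\end{rmk}

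\section{Other estimates}\label{sec:other}

In the original units, the mean rate of energy dissipation per unit mass is
$\epsilon=\nu\av{\int_\Omega|\nabla\bu|^2}/|\Omega|$.

\begin{cor}
For every stationary statistical solution with $\Rey\geq\Rey_0$,
\[
  \epsilon\leq(C_*-\delta_*)\frac{U^3}h .
\]
\end{cor}

\begin{proof}
The energy inequality reads $\epsilon\leq UP/L_x=C_fU^3/h$. Apply Corollary
\ref{asym}.
\end{proof}

\begin{rmk}
The constant $3/(2^{5/2}\pi^2)\approx0.054$ stated for this estimate in
\cite{RRT} appears to be a slip. Squaring the velocity estimate of that paper
gives $27/(2^{5/2}\pi^2)\approx0.484$, as in \eqref{rrt}.
\end{rmk}

We return to wall units, and consider individual solutions.

\begin{cor}
If $H\geq H_0$, every Leray-Hopf weak solution of \eqref{nse} on $[0,\infty)$
satisfies
\[
  \liminf_{t\to\infty}\frac1{t\,|\Omega|}\int_0^t\!\!\int_\Omega u_1
  \geq(1+\delta_0)\beta_*(H).
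\]
\end{cor}

\begin{proof}
Let $\varphi$ be weakly continuous on $\mathcal H$, and suppose that
$\av{\varphi}\geq c$ for all stationary statistical solutions. Then the lower
limit of the time averages of $\varphi$ along any weak solution is at least $c$;
see \cite[Proposition 5.1]{RRT} and \cite{FMRT}. Apply this to
$\varphi(\bu)=|\Omega|^{-1}\int_\Omega u_1$, using \eqref{mainU}.
\end{proof}

\section{The plane Poiseuille flow}\label{sec:pois}

The Dirac measure at the plane Poiseuille flow $H^{-1}z(H-z)\be_1$ is a
stationary statistical solution with $m=\sigma$, $U=H/6$ and $C_f=12/\Rey$. The
lower bound for $C_f$ in \eqref{mainU} is therefore attained. This flow is called
\emph{energy stable} if the energy of every perturbation is nonincreasing, that
is, if
\begin{equation}\label{stable}
  \int\sigma\,\tau[w]\leq N_k(w)\qquad
  \text{for all }k\in\Gamma\text{ and }w\in V_k(0,H).
\end{equation}

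\begin{thm}
In any given channel, the infimum of $U$ over all stationary statistical
solutions equals $\beta(H,\Gamma)$ if and only if the plane Poiseuille flow is
energy stable.
\end{thm}

\begin{proof}
If \eqref{stable} holds, then $\sigma/2$ is admissible, and
\[
  J(a,\sigma/2)=\frac H6\Big(1-\frac1{4a}\Big).
\]
Letting $a\to\infty$ and using \eqref{known}, we get $U=\beta(H,\Gamma)=H/6$ for
every solution.

Suppose that \eqref{stable} fails for some $w$. For small $t>0$, the single mode
$t^{1/2}w$ satisfies the hypothesis of \eqref{trial}, which here reads
$N_k(w)+t\|\tau[w]\|^2\leq\int\sigma\tau[w]$. Hence
\[
  \beta(H,\Gamma)\leq\frac H6-\frac t2\int\sigma\,\tau[w]<\frac H6 .
\]
Apply Theorem \ref{gap} with $M=H$ and $2\eta=H/6-\beta(H,\Gamma)$. Every solution
then satisfies $U\geq\beta(H,\Gamma)+\min\{\delta,\eta\}$.
\end{proof}

\end{document}
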